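\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,microtype}
\usepackage[margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}
\renewcommand{\baselinestretch}{1.1}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tie}{tie}

\title{\bf The Minimum Chromatic Number\\ of Strong Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vesztergombi [Acta Cybernetica 1979] proved that the strong product of two graphs with chromatic number $n\geq 2$ has chromatic number at least $n+2$. This paper shows that her bound is tight for every $n$, which solves the Poljak--R\"odl problem for the strong product. More generally, the minimum chromatic number of a strong product of $k$ graphs with chromatic number $n$ is exactly $n+2^k-2$, and it is attained by the $k$-th power of a graph of arbitrarily large girth. We also determine the minimum when the chromatic number and the clique number of each factor are prescribed, and we find the largest possible saving from repetition in zero-error source coding.
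\end{abstract}

\section{Introduction}

Vesztergombi~\cite{Vesz} proved the following lower bound on the chromatic number of a strong product.

\begin{thm}[\cite{Vesz}]\label{Vesz}
For all graphs $G$ and $H$, each with at least one edge,
$$\chi(G\boxtimes H)\geq \max\{\chi(G),\chi(H)\}+2.$$
\end{thm}

This bound uses only a single edge of one factor. Klav\v{z}ar and Milutinovi\'c~\cite{KM} extended it to $\chi(G\boxtimes H)\geq \chi(G)+2\omega(H)-2$, which gives nothing more for triangle-free graphs. Can Theorem~\ref{Vesz} be improved when \emph{both} factors have large chromatic number?

The underlying problem is to find the minimum chromatic number of a product of two $n$-chromatic graphs. Its answer is known for three of the four standard products. For the cartesian product it is $n$, by a theorem of Sabidussi~\cite{Sab}. For the lexicographic product it is $3n-2$: the lower bound follows from work of Geller and Stahl~\cite{GS,Stahl}, and by Lov\'asz's theorem~\cite{LovKneser} it is attained by the product of the Kneser graph $KG(3n-2,n)$ with $K_n$. For the direct product the problem was posed by Poljak and R\"odl~\cite{PR}. Following Shitov's disproof of Hedetniemi's conjecture~\cite{Shitov}, Raanes~\cite{Raanes} recently showed that the answer is $\min\{n,4\}$, matching the lower bound of El-Zahar and Sauer~\cite{ES}.

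The strong product is a subgraph of the lexicographic product, so its answer lies between $n+2$ and $3n-2$. The lower bound is attained by $K_2\boxtimes K_2$ when $n=2$ and by $C_5\boxtimes C_5$ when $n=3$. As far as we know, the answer for general $n$ had not been determined even asymptotically. We determine it exactly, for any number of factors.

\textbf{Prescribed chromatic numbers:} For all $n\geq2$ and $k\geq1$, we construct a graph $G$ with
$$\chi(G)=n\qquad\text{and}\qquad \chi(G^{\boxtimes k})=n+2^k-2.$$
No strong product of $k$ graphs with chromatic number $n$ can be coloured with fewer colours. In particular, Theorem~\ref{Vesz} is tight for all values of $\chi(G)$ and $\chi(H)$. The graph $G$ can be chosen to have large girth, to be a Schrijver graph, or to be a generalised Mycielski graph. See Theorem~\ref{Main} and Corollary~\ref{Explicit}.

\textbf{Prescribed chromatic and clique numbers:} Among graphs $G$ and $H$ with given chromatic numbers and given clique numbers (all at least $2$), the minimum of $\chi(G\boxtimes H)$ is
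$$\max\{\omega(G)\omega(H),\ \chi(G)+2\omega(H)-2,\ \chi(H)+2\omega(G)-2\}.$$
So the known lower bounds are best possible in terms of these four parameters. Theorem~\ref{Cliques} gives the formula for $k$ factors.

\textbf{Zero-error source coding:} If one instance of a source with side information costs $b\geq2$ bits, then $k$ instances cost at least $\max\{b,k+1\}$ bits, and we show that this is attained for all $b$ and $k$. Thus $b-1$ instances can cost exactly as much as one. See Corollary~\ref{Coding}.

All of these results follow from a colouring of strong powers of Borsuk graphs, which is constructed in Section~\ref{SectionBorsuk}.

The closest earlier results that we know of are as follows. \v{Z}erovnik~\cite{Zer} showed that a strong product of $k$ sufficiently long odd cycles has chromatic number $2^k+1$, which is the case $n=3$ of our formula. Alon and Orlitsky~\cite{AO} constructed graphs of arbitrarily large chromatic number for which $\lim_k\chi(G^{\boxtimes k})^{1/k}$ is close to $2$. They also constructed graphs with $\chi(G\boxtimes G)=O(\chi(G)\log^2\chi(G))$ that have nearly as few vertices as their chromatic number allows; our method gives no such control on the number of vertices. Generalised Borsuk graphs underlie Raanes's theorem~\cite{Raanes}. His proof exploits group actions of coprime orders on the two factors, whereas our factors can be identical. For more on colouring products, see the survey of Klav\v{z}ar~\cite{Klavzar} and the paper of Esperet and Wood~\cite{EW}.

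\subsection{Preliminaries}

Graphs are simple, and are finite except for Borsuk graphs and their products. We write $[k]$ for $\{1,\dots,k\}$, and $\chi(G)$ and $\omega(G)$ for the chromatic number and clique number of $G$.

The \emph{strong product} $G_1\boxtimes\dots\boxtimes G_k$ has vertex set $V(G_1)\times\dots\times V(G_k)$, and two distinct vertices are adjacent if in every coordinate they are equal or adjacent. The strong product of $k$ copies of $G$ is denoted $G^{\boxtimes k}$, where $G^{\boxtimes0}:=K_1$. We write $G\to H$ if there is a homomorphism from $G$ to $H$. If $G_i\to H_i$ for each $i\in[k]$, then $G_1\boxtimes\dots\boxtimes G_k\to H_1\boxtimes\dots\boxtimes H_k$.

An \emph{$m$-fold colouring} of $G$ assigns a set of $m$ colours to each vertex, so that adjacent vertices receive disjoint sets. Such a colouring with colours from $[c]$ exists if and only if $\chi(G\boxtimes K_m)\leq c$. The next lemma is due to Stahl~\cite{Stahl}; see also \cite{KM}.

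\begin{lem}[\cite{Stahl,KM}]\label{Lower}
If $G$ has an edge and $m\geq1$, then $\chi(G\boxtimes K_m)\geq\chi(G)+2m-2$.
\end{lem}

\begin{proof}
Let $\phi$ be an $m$-fold colouring of $G$ with colours from $[c]$. Since $G$ has an edge, $c\geq 2m$. Give each vertex $v$ the colour $\min\{\min\phi(v),\,c-2m+2\}$. This colouring is proper, since the $2m-1$ elements of $\{c-2m+2,\dots,c\}$ do not contain two disjoint $m$-sets.
\end{proof}

Let $\Sph^d$ be the unit sphere in $\R^{d+1}$. For $d\geq0$ and $\epsilon\in(0,\frac23]$, the \emph{Borsuk graph} $B(d,\epsilon)$ has vertex set $\Sph^d$, where $x$ and $y$ are adjacent if $\|x+y\|<\epsilon$. We always assume that $\epsilon$ lies in this range. If $d'\leq d$ and $\epsilon'\leq\epsilon$, then $B(d',\epsilon')$ is isomorphic to a subgraph of $B(d,\epsilon)$. These graphs were introduced by Erd\H{o}s and Hajnal~\cite{EH}, and the following properties are standard.

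\begin{obs}\label{BorsukBasic}
$B(d,\epsilon)$ is triangle-free, and for each $n\in\{2,\dots,d+2\}$ it has a finite subgraph with chromatic number $n$.
\end{obs}

\begin{proof}
A triangle $xyz$ would give $2=\|(x+y)-(y+z)+(z+x)\|<3\epsilon$. The closure of an independent set contains no antipodal pair, so $\chi(B(d,\epsilon))\geq d+2$ by the Lusternik--Schnirelmann form of the Borsuk--Ulam theorem. By the de Bruijn--Erd\H{o}s compactness theorem, some finite subgraph has chromatic number at least $d+2$. Delete its vertices one at a time.
\end{proof}

\section{Borsuk Graphs}\label{SectionBorsuk}

This section shows that $B(d,\epsilon)^{\boxtimes k}$ has an $m$-fold colouring with $d+2^km$ colours when $\epsilon$ is small (Theorem~\ref{Borsuk}). For $k=1$ this follows from Gale's lemma~\cite{Gale}, which provides $d+2m$ open hemispheres that cover each point of $\Sph^d$ at least $m$ times. The point is that the $d$ extra colours are needed only once, however many factors there are.

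The plan is as follows. We work with lists of colours and remove one coordinate at a time. At each point $(x,y)$, where $y$ is the last coordinate, we rank the available colours, keep the highest for $(x,y)$, and leave the lowest for $(x,-y)$. The rows, obtained by fixing $y$, can then be coloured independently of each other. The ranking varies continuously, so ties are unavoidable, and each tie may waste a colour. Section~\ref{SectionSplit} keeps account of this waste. Section~\ref{SectionTies} uses the freedom to rank differently in different rows to ensure that at most $d$ colours are wasted at any point, over all coordinates together.

Fix integers $d\geq0$ and $m,c\geq1$. For $k\geq0$, let $X_k:=(\Sph^d)^k$, where the distance between two points is the maximum Euclidean distance between corresponding coordinates. So $X_0$ is a single point. The distance from a point to the empty set is $\infty$. Each $\gamma\in\{\pm1\}^k$ acts on $X_k$ by the isometry $\gamma x:=(\gamma_1x_1,\dots,\gamma_kx_k)$. A function $f$ on $X_k$ is \emph{even} if $f(\gamma x)=f(x)$ for all $\gamma$ and $x$.

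We write points of $X_{k+1}$ as $(x,y)$ with $x\in X_k$ and $y\in\Sph^d$. A function $f$ on $X_{k+1}$ is \emph{even in $x$} if $f(\gamma x,y)=f(x,y)$ for all $\gamma,x,y$. A real-valued or vector-valued function $f$ on $X_{k+1}$ is \emph{odd} if it is even in $x$ and $f(x,-y)=-f(x,y)$ for all $x,y$.

A \emph{list assignment} on $X_k$ is a function $L$ that assigns a set $L(p)\subseteq[c]$ to each $p\in X_k$, such that $\{p:i\in L(p)\}$ is open for each $i\in[c]$. Equivalently, $L(q)\supseteq L(p)$ for all $q$ sufficiently close to $p$. A \emph{demand} on $X_k$ is a function $z$ from $X_k$ to the non-negative integers such that $\{p:z(p)\geq t\}$ is closed for each $t$. Equivalently, $z(q)\leq z(p)$ for all $q$ sufficiently close to $p$. Indicator functions of closed sets are demands, as are sums and products of demands. Inequalities between functions are meant pointwise.

For $a\in\R^c$, let
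$$\tie(a):=c-|\{a_1,\dots,a_c\}|.$$
At most $\tie(a)+1$ coordinates of $a$ share any one value. If $h\colon X_{k+1}\to\R^c$ is continuous and odd, then $\tie\circ\, h$ is an even demand, since distinct coordinates stay distinct under small perturbations and $\tie(-a)=\tie(a)$.

\subsection{Splitting Lists}\label{SectionSplit}

The first lemma divides each list between $(x,y)$ and $(x,-y)$.

\begin{lem}\label{Split}
Let $L$ be an even list assignment on $X_{k+1}$, let $D\geq1$ be a demand on $X_{k+1}$ that is even in $x$, and let $h\colon X_{k+1}\to\R^c$ be continuous and odd. Suppose that for all $(x,y)\in X_{k+1}$,
$$|L(x,y)|\geq D(x,y)+D(x,-y)+\tie(h(x,y)).$$
Then there is a list assignment $M$ on $X_{k+1}$ that is even in $x$, such that for all $(x,y)\in X_{k+1}$,
$$M(x,y)\subseteq L(x,y),\qquad |M(x,y)|\geq D(x,y),\qquad M(x,y)\cap M(x,-y)=\emptyset.$$
\end{lem}

\begin{proof}
For $p=(x,y)$, let $\bar p:=(x,-y)$. Let $I(p)$ be the set of real numbers $t$ such that at least $D(p)$ colours $i\in L(p)$ satisfy $h_i(p)>t$, and at least $D(\bar p)$ colours $i\in L(p)$ satisfy $h_i(p)<t$. Then $I(p)$ is convex. The symmetries of $L$, $D$ and $h$ give
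\begin{equation}\label{eqSym}
I(\gamma x,y)=I(x,y)\qquad\text{and}\qquad I(x,-y)=-I(x,y).
\end{equation}

We claim that $I(p)\neq\emptyset$. Consider the values $h_i(p)$ for $i\in L(p)$, with multiplicity, and let $a$ be the $D(p)$-th largest. At most $D(p)-1$ of these values exceed $a$, and at most $\tie(h(p))+1$ of them equal $a$. Hence at least $|L(p)|-D(p)-\tie(h(p))\geq D(\bar p)$ of them are less than $a$. So every $t<a$ that is sufficiently close to $a$ belongs to $I(p)$.

Choose $t_p\in I(p)$ for each $p$. For all $q$ sufficiently close to $p$, we have $L(q)\supseteq L(p)$ and $D(q)\leq D(p)$ and $D(\bar q)\leq D(\bar p)$. Since $h$ is continuous, $p$ therefore has an open neighbourhood $O_p$ such that $t_p\in I(q)$ for all $q\in O_p$. Take a partition of unity $(\mu_p)$ subordinate to a finite subcover of $(O_p)$, and let $\theta_0:=\sum_p t_p\mu_p$. Then $\theta_0$ is continuous, and $\theta_0(q)\in I(q)$ for all $q$ by convexity. Define
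$$\theta(x,y):=\frac1{2^{k+1}}\sum_{\gamma\in\{\pm1\}^k}\big(\theta_0(\gamma x,y)-\theta_0(\gamma x,-y)\big).$$
Then $\theta$ is continuous and odd. By \eqref{eqSym} and convexity, $\theta(p)\in I(p)$ for all $p$.

Let $M(p):=\{i\in L(p):h_i(p)>\theta(p)\}$. This is a list assignment that is even in $x$, and $|M(p)|\geq D(p)$ since $\theta(p)\in I(p)$. Each function $h_i-\theta$ is odd, so $M(p)\cap M(\bar p)=\emptyset$.
\end{proof}

Adjacent vertices of a Borsuk graph are only approximately antipodal, so we need to shrink the lists slightly. For a list assignment $M$ and $\delta>0$, let
$$M_\delta(p):=\bigcap\{M(q):\dist(p,q)\leq\delta\}.$$

\begin{lem}\label{Shrink}
Let $M$ be a list assignment and let $D$ be a demand on $X_k$ with $|M|\geq D$. Then for some $\delta>0$, the function $M_\delta$ is a list assignment with $|M_\delta|\geq D$.
\end{lem}

\begin{proof}
The set $F_i:=\{q:i\notin M(q)\}$ is compact, so $i\in M_\delta(p)$ if and only if $\dist(p,F_i)>\delta$. Thus $M_\delta$ is a list assignment for every $\delta>0$. Moreover, for each $p$ we have $M_\delta(p)=M(p)$ when $\delta$ is sufficiently small. The sets $\{p:|M_\delta(p)|\geq D(p)\}$ are therefore open, grow as $\delta$ decreases, and cover $X_k$. By compactness, one of them equals $X_k$.
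\end{proof}

An even demand $z$ on $X_k$ is \emph{sufficient} if for every even list assignment $L$ on $X_k$ with
$$|L|\geq 2^km+z,$$
there exists $\epsilon>0$ such that $B(d,\epsilon)^{\boxtimes k}$ has an $m$-fold colouring $\phi$ with $\phi(x)\subseteq L(x)$ for all $x\in X_k$. For example, the zero demand on $X_0$ is sufficient. The next lemma adds one coordinate. It is essential that different rows may use different sufficient demands. For $Y\subseteq\Sph^d$, we write $\pm Y:=Y\cup(-Y)$.

\begin{lem}\label{Step}
Let $Y_1,\dots,Y_J$ be closed sets that cover $\Sph^d$, where $Y_j\cap(-Y_j)=\emptyset$ for each $j\in[J]$. Let $z_1,\dots,z_J$ be sufficient demands on $X_k$, and let $h\colon X_{k+1}\to\R^c$ be continuous and odd. Then
$$z(x,y):=\tie(h(x,y))+\sum_{j\,:\,y\in\pm Y_j}z_j(x)$$
is a sufficient demand on $X_{k+1}$.
\end{lem}

\begin{proof}
Since each set $\pm Y_j$ is closed and symmetric, $z$ is an even demand. Let $L$ be an even list assignment on $X_{k+1}$ with $|L|\geq2^{k+1}m+z$. The function
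$$D(x,y):=2^km+\sum_{j\,:\,y\in Y_j}z_j(x)$$
is a demand that is even in $x$. Since $Y_j$ and $-Y_j$ are disjoint,
$$D(x,y)+D(x,-y)+\tie(h(x,y))=2^{k+1}m+z(x,y)\leq|L(x,y)|.$$
Let $M$ be given by Lemma~\ref{Split}, and let $\delta$ be given by Lemma~\ref{Shrink} applied to $M$ and $D$. Sign changes are isometries, so $M_\delta$ is even in $x$.

Choose a finite set $R\subseteq\Sph^d$ and a function $\rho\colon\Sph^d\to R$ such that $\|y-\rho(y)\|\leq\delta/2$ for all $y$. Consider $r\in R$, and choose $j$ with $r\in Y_j$. Then $x\mapsto M_\delta(x,r)$ is an even list assignment on $X_k$, and
$$|M_\delta(x,r)|\geq D(x,r)\geq2^km+z_j(x).$$
Since $z_j$ is sufficient, for some $\epsilon_r>0$ there is an $m$-fold colouring $\phi_r$ of $B(d,\epsilon_r)^{\boxtimes k}$ with $\phi_r(x)\subseteq M_\delta(x,r)$ for all $x$. Define
$$\epsilon:=\min\big\{\tfrac\delta2,\ \min_{r\in R}\epsilon_r\big\}\qquad\text{and}\qquad\phi(x,y):=\phi_{\rho(y)}(x).$$
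Then $\phi(x,y)\subseteq M_\delta(x,\rho(y))\subseteq M(x,y)\subseteq L(x,y)$.

Let $(x,y)$ and $(x',y')$ be adjacent in $B(d,\epsilon)^{\boxtimes(k+1)}$. We show that $\phi(x,y)$ and $\phi(x',y')$ are disjoint. If $y=y'$, then $x$ and $x'$ are adjacent in $B(d,\epsilon)^{\boxtimes k}$, and the claim holds by the choice of $\phi_{\rho(y)}$. Otherwise $\|y+y'\|<\epsilon$. Each coordinate of $x'$ is equal or adjacent to the corresponding coordinate of $x$, so $\dist(x,\gamma x')<\epsilon$ for some $\gamma\in\{\pm1\}^k$. Hence $(\gamma x',-y')$ is at distance at most $\epsilon+\delta/2\leq\delta$ from $(x,\rho(y))$, and so
$$\phi(x,y)\subseteq M_\delta(x,\rho(y))\subseteq M(\gamma x',-y')=M(x',-y').$$
The last set is disjoint from $M(x',y')$, which contains $\phi(x',y')$.
\end{proof}

\subsection{Avoiding Ties}\label{SectionTies}

We now choose the map $h$ in Lemma~\ref{Step} so that it has few ties wherever the sum in that lemma is large. The map will be a composition of two maps. The first sends such points into a finite union of subspaces of small dimension. The second is a generic linear map, which has few ties on those subspaces. We begin by collapsing a few small pieces of the sphere.

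\begin{lem}\label{Flatten}
Let $C=-C$ be a union of at most $2d$ closed subsets of $\Sph^d$, each of diameter at most $\frac1{4d+4}$. Then there is a continuous map $g\colon\Sph^d\to\R^{d+1}$ such that $g(C)$ is finite, and $g(-y)=-g(y)$ and $\langle g(y),y\rangle>0$ for all $y\in\Sph^d$.
\end{lem}

\begin{proof}
If $C=\emptyset$, take $g(y):=y$. Otherwise, group the given sets according to the components of their intersection graph. This partitions $C$ into finitely many closed parts, each of diameter at most $\frac{2d}{4d+4}<\frac12$. Choose a point in each non-empty part, and let $\pi(y)$ be the point chosen in the part containing $y\in C$. Then $u(y):=\pi(y)-y$ is continuous on $C$ and has norm at most $\frac12$. By the Tietze extension theorem, followed by retraction onto the ball of radius $\frac12$, we may extend $u$ continuously to $\Sph^d$ with $\|u\|\leq\frac12$. Let
$$g(y):=y+\tfrac12\big(u(y)-u(-y)\big).$$
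Then $g(-y)=-g(y)$ and $\langle g(y),y\rangle\geq\frac12$. For $y\in C$ we have $g(y)=\frac12(\pi(y)-\pi(-y))$, which takes finitely many values.
\end{proof}

The next lemma is the key step. It interpolates between the maps from Lemma~\ref{Flatten}, using the usual coordinates of a barycentric subdivision.

\begin{lem}\label{Collapse}
Let $Y_1,\dots,Y_J$ be closed subsets of $\Sph^d$, each of diameter at most $\frac1{4d+4}$, where $J\geq 1$. Let $Z_1,\dots,Z_J$ be even demands on $X_k$ with $Z_1+\dots+Z_J\leq d$, and let
$$F(x,y):=\sum_{j\,:\,y\in\pm Y_j}Z_j(x).$$
Then there is a continuous odd map $g\colon X_{k+1}\to\R^{d+1}\setminus\{0\}$ and a finite set $\mathcal E$ of linear subspaces of $\R^{d+1}$, such that each $g(x,y)$ lies in some $E\in\mathcal E$ with
$$\dim E\leq d+1-F(x,y).$$
\end{lem}

\begin{proof}
Let $A:=[J]\times[d+1]$. For $\alpha=(j,t)\in A$, define
$$f_\alpha(x):=\min\big\{1,\ \dist(x,\{x'\in X_k:Z_j(x')\geq t\})\big\}.$$
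This function is continuous, even and non-negative, and $f_\alpha(x)=0$ if and only if $Z_j(x)\geq t$. So the set $A(x):=\{\alpha\in A:f_\alpha(x)=0\}$ satisfies
\begin{equation}\label{eqA}
F(x,y)\leq Z_1(x)+\dots+Z_J(x)=|A(x)|\leq d.
\end{equation}
Let $\mathcal T$ be the set of subsets of $A$ of size at most $d$. Note that $A\notin\mathcal T$. For $T\in\mathcal T$, define
$$\lambda_T(x):=\max\Big\{0,\ \min_{\alpha\in A\setminus T}f_\alpha(x)-\max_{\alpha\in T}f_\alpha(x)\Big\},$$
where a maximum over the empty set is $0$. Each $\lambda_T$ is continuous and even. Say that $T$ is \emph{active} at $x$ if $\lambda_T(x)>0$.

The set $A(x)$ is active at $x$. Every set $T$ that is active at $x$ contains $A(x)$, since $f_\alpha(x)>0$ for all $\alpha\notin T$. Any two sets $T,T'$ that are active at $x$ are nested, since $\alpha\in T\setminus T'$ and $\beta\in T'\setminus T$ would give $f_\alpha(x)<f_\beta(x)<f_\alpha(x)$. Hence at most $d+1-|A(x)|$ sets are active at $x$.

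For $T\in\mathcal T$, let $C_T:=\bigcup_{(j,t)\in T}\pm Y_j$, and let $g_T$ be given by Lemma~\ref{Flatten} applied to $C_T$. Define
$$g(x,y):=\sum_{T\in\mathcal T}\lambda_T(x)\,g_T(y).$$
Then $g$ is continuous and odd. Some set is active at each $x$, so $\langle g(x,y),y\rangle>0$ and thus $g(x,y)\neq0$. Let $P$ be the finite set $\bigcup_{T\in\mathcal T}g_T(C_T)$, and let $\mathcal E$ consist of $\R^{d+1}$ and the linear spans of all subsets of $P$.

Consider $(x,y)\in X_{k+1}$. If $F(x,y)=0$, take $E:=\R^{d+1}$. Otherwise, $y\in\pm Y_j$ and $Z_j(x)\geq1$ for some $j$. Then $(j,1)\in A(x)$. So for every set $T$ that is active at $x$, we have $y\in C_T$ and thus $g_T(y)\in P$. Hence $g(x,y)$ lies in the span of at most $d+1-|A(x)|$ elements of $P$. The result follows from \eqref{eqA}.
\end{proof}

\begin{lem}\label{Generic}
For every finite set $\mathcal E$ of linear subspaces of $\R^{d+1}$ and every integer $N\geq1$, there are linear maps $\ell_1,\dots,\ell_N\colon\R^{d+1}\to\R^c$ such that for all $E\in\mathcal E$ and $v\in E\setminus\{0\}$,
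$$\sum_{\nu=1}^N\tie(\ell_\nu(v))\leq\dim E-1.$$
\end{lem}

\begin{proof}
We choose a vector $u_\alpha\in\R^{d+1}$ for each $\alpha\in[N]\times[c]$, and let the $i$-th coordinate of $\ell_\nu(v)$ be $\langle u_{(\nu,i)},v\rangle$. Fix an orthonormal basis of each member of $\mathcal E$. Consider $E\in\mathcal E$ with basis $b_1,\dots,b_e$ where $e\geq1$, and a forest on $[N]\times[c]$ with exactly $e$ edges $\alpha_1\beta_1,\dots,\alpha_e\beta_e$. Then
\begin{equation}\label{eqDet}
\det\big(\langle u_{\alpha_s}-u_{\beta_s},\,b_t\rangle\big)_{s,t\in[e]}
\end{equation}
is a polynomial in the coordinates of the vectors $u_\alpha$. Differences along the edges of a forest can be prescribed arbitrarily, and $u_{\alpha_s}-u_{\beta_s}=b_s$ for all $s$ gives the value $1$. So this polynomial is not identically zero. There are finitely many such polynomials, so we may choose the vectors $u_\alpha$ such that none of them vanishes.

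Suppose that $v\in E\setminus\{0\}$ and $\sum_\nu\tie(\ell_\nu(v))\geq e:=\dim E$. Partition each set $\{\nu\}\times[c]$ according to the value of $\langle u_\alpha,v\rangle$, and take a spanning tree on each part. The resulting forest has $\sum_\nu\tie(\ell_\nu(v))$ edges, and $\langle u_\alpha-u_\beta,v\rangle=0$ for each of its edges $\alpha\beta$. Keep $e$ of these edges. The coordinate vector of $v$ with respect to $b_1,\dots,b_e$ is then a non-zero vector in the kernel of the matrix in \eqref{eqDet}, a contradiction.
\end{proof}

\subsection{Strong Powers}

We need just one sufficient demand that is bounded by $d$. To make the induction work, we find arbitrarily many whose \emph{sum} is bounded by $d$.

\begin{lem}\label{Induction}
For all integers $k\geq0$ and $N\geq1$, there are sufficient demands $z_1,\dots,z_N$ on $X_k$ with $z_1+\dots+z_N\leq d$.
\end{lem}

\begin{proof}
We use induction on $k$, for all $N$ simultaneously. For $k=0$, let each $z_\nu$ be zero. Now assume the claim for $k$, and let $N\geq1$. Cover $\Sph^d$ by closed sets $Y_1,\dots,Y_J$ of diameter at most $\frac1{4d+4}$. Then $Y_j\cap(-Y_j)=\emptyset$ for each $j$. By induction, with $NJ$ in place of $N$, there are sufficient demands $z_{\nu,j}$ on $X_k$, for $\nu\in[N]$ and $j\in[J]$, whose sum is at most $d$.

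Apply Lemma~\ref{Collapse} with $Z_j:=\sum_{\nu}z_{\nu,j}$ to obtain $F$, $g$ and $\mathcal E$. Then apply Lemma~\ref{Generic} to $\mathcal E$ to obtain $\ell_1,\dots,\ell_N$. Each map $\ell_\nu\circ g$ is continuous and odd. By Lemma~\ref{Step},
$$z_\nu(x,y):=\tie\big(\ell_\nu(g(x,y))\big)+\sum_{j\,:\,y\in\pm Y_j}z_{\nu,j}(x)$$
is a sufficient demand on $X_{k+1}$ for each $\nu\in[N]$. For each $(x,y)$, the non-zero vector $g(x,y)$ lies in a member of $\mathcal E$ of dimension at most $d+1-F(x,y)$. Hence
$$\sum_{\nu=1}^Nz_\nu(x,y)=\sum_{\nu=1}^N\tie\big(\ell_\nu(g(x,y))\big)+F(x,y)\leq\big(d-F(x,y)\big)+F(x,y)=d,$$
which completes the induction.
\end{proof}

\begin{thm}\label{Borsuk}
For all integers $d\geq0$ and $k,m\geq1$, and for all sufficiently small $\epsilon>0$,
$$\chi\big(B(d,\epsilon)^{\boxtimes k}\boxtimes K_m\big)=d+2^km.$$
\end{thm}

\begin{proof}
Let $c:=d+2^km$. By Lemma~\ref{Induction} with $N=1$, there is a sufficient demand $z\leq d$ on $X_k$. The constant list assignment $L(x):=[c]$ is even and satisfies $|L|\geq2^km+z$. This gives the upper bound for some $\epsilon>0$, and hence for all smaller $\epsilon$. For the lower bound, the product contains $B(d,\epsilon)\boxtimes K_{2^{k-1}m}$. By Observation~\ref{BorsukBasic} and Lemma~\ref{Lower}, this subgraph has chromatic number at least $(d+2)+2^km-2$.
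\end{proof}

\section{Tight Bounds}\label{SectionTight}

\subsection{Chromatic Number and Clique Number}

We now return to finite graphs. To obtain examples of large girth, we use the following special case of a theorem of Ne\v{s}et\v{r}il and Zhu~\cite{NZ}.

\begin{thm}[\cite{NZ}]\label{Sparse}
For every graph $H$, there are graphs $G$ of arbitrarily large girth with $G\to H$ and $\chi(G)=\chi(H)$.
\end{thm}

\begin{thm}\label{Main}
Let $n_1,\dots,n_k\geq2$ be integers, and let $n:=\max_i n_i$. The minimum of $\chi(G_1\boxtimes\dots\boxtimes G_k)$, taken over all graphs with $\chi(G_i)=n_i$ for each $i\in[k]$, equals
$$n+2^k-2.$$
The minimum is attained by graphs of arbitrarily large girth, with $G_i=G_j$ whenever $n_i=n_j$.
\end{thm}

\begin{proof}
Say $n_1=n$. Every factor has an edge, so the product contains $G_1\boxtimes K_{2^{k-1}}$. Lemma~\ref{Lower} gives the lower bound.

For the upper bound, let $\epsilon$ be given by Theorem~\ref{Borsuk} with $d=n-2$ and $m=1$. By Observation~\ref{BorsukBasic} and Theorem~\ref{Sparse}, for each $t\in\{2,\dots,n\}$ there is a graph $H_t$, with girth as large as desired, such that $\chi(H_t)=t$ and $H_t\to B(n-2,\epsilon)$. Let $G_i:=H_{n_i}$. Then $G_1\boxtimes\dots\boxtimes G_k\to B(n-2,\epsilon)^{\boxtimes k}$, which is $(n-2+2^k)$-colourable.
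\end{proof}

The graph $G$ with $\chi(G^{\boxtimes k})=\chi(G)+2^k-2$ must depend on $k$ when $\chi(G)\geq3$. Indeed, if $G$ contains a cycle of odd length $\ell$, then Lov\'asz's bound on the Shannon capacity of odd cycles~\cite{LovShannon} gives $\chi(G^{\boxtimes k})\geq(1+\sec\frac\pi\ell)^k$ for all $k$.

Prescribing the clique numbers as well leads to the following formula.

\begin{thm}\label{Cliques}
Let $n_i\geq w_i\geq2$ be integers for $i\in[k]$, and let $W:=w_1\cdots w_k$. The minimum of $\chi(G_1\boxtimes\dots\boxtimes G_k)$, taken over all graphs with $\chi(G_i)=n_i$ and $\omega(G_i)=w_i$ for each $i\in[k]$, equals
$$\max\Big\{W,\ \max_{i\in[k]}\Big(n_i+\frac{2W}{w_i}-2\Big)\Big\}.$$
\end{thm}

\begin{proof}
Every such product contains $K_W$, and contains $G_i\boxtimes K_{W/w_i}$ for each $i$. So the lower bound follows from Lemma~\ref{Lower}.

For the upper bound, choose $\epsilon$ so small that Theorem~\ref{Borsuk} holds for every dimension at most $\max_in_i$, every exponent at most $k$, and every $m\leq W$. By Observation~\ref{BorsukBasic}, $B(n_i-2,\epsilon)$ has a finite triangle-free subgraph $H_i$ with $\chi(H_i)=n_i$. Let $G_i$ be the disjoint union of $H_i$ and $K_{w_i}$. Then $\chi(G_i)=n_i$ and $\omega(G_i)=w_i$.

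For $I\subseteq[k]$, let $m_I:=\prod_{j\notin I}w_j$, and let $Q_I$ be the strong product of $K_{m_I}$ and the graphs $H_j$ with $j\in I$. Then $G_1\boxtimes\dots\boxtimes G_k$ is the disjoint union of the graphs $Q_I$. We have $Q_\emptyset=K_W$. If $I\neq\emptyset$, choose $i\in I$ with $n_i$ maximum. Then $H_j\to B(n_i-2,\epsilon)$ for all $j\in I$. By Theorem~\ref{Borsuk}, and since each $w_j\geq2$,
$$\chi(Q_I)\leq n_i-2+2^{|I|}m_I\leq n_i-2+\frac{2W}{w_i}.$$
Taking the maximum over $I$ gives the upper bound.
\end{proof}

\subsection{Wide Colourings}

We next give a combinatorial condition that forces a strong product to have small chromatic number. Following Simonyi and Tardos~\cite{ST06}, a colouring is \emph{$s$-wide} if the ends of every walk of length $2s-1$ receive distinct colours. The same then holds for every shorter odd walk. Wide colourings are known to be closely related to Borsuk graphs \cite{ST06,Wrochna}; we include a proof of the form that we need.

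\begin{lem}\label{WideBorsuk}
If $n\geq2$ and $s>8\sqrt n/\epsilon$, then every graph $G$ with an $s$-wide $n$-colouring satisfies $G\to B(n-2,\epsilon)$.
\end{lem}

\begin{proof}
We may assume that $G$ has no isolated vertex. For a vertex $v$ and a colour $i\in[n]$, let $e_i(v)$ and $o_i(v)$ be the minimum lengths of an even walk and of an odd walk from $v$ to a vertex coloured $i$ (or $\infty$ if there is none). Since the colouring is $s$-wide, $e_i(v)+o_i(v)\geq2s+1$. Define $\psi(v)\in\R^n$ by
$$\psi_i(v):=\max\{0,s-e_i(v)\}-\max\{0,s-o_i(v)\},$$
and let $a(v)$ be the orthogonal projection of $\psi(v)$ onto the hyperplane of vectors with coordinate sum zero. Identify this hyperplane isometrically with $\R^{n-1}$.

If $v$ is coloured $i$ and has a neighbour coloured $j$, then $\psi_i(v)=s$ and $\psi_j(v)\leq0$. The projection preserves differences between coordinates, so $\|a(v)\|\geq s/2$. Now let $uv$ be an edge. Then $e_i(u)$ and $o_i(v)$ are both infinite or differ by at most $1$, and likewise with $u$ and $v$ exchanged. Thus $|\psi_i(u)+\psi_i(v)|\leq2$ for each $i$, and $\|a(u)+a(v)\|\leq2\sqrt n$. Therefore
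$$\bigg\|\frac{a(u)}{\|a(u)\|}+\frac{a(v)}{\|a(v)\|}\bigg\|\leq\frac{2\|a(u)+a(v)\|}{\|a(u)\|}\leq\frac{8\sqrt n}{s}<\epsilon.$$
So $v\mapsto a(v)/\|a(v)\|$ is the desired homomorphism.
\end{proof}

Combining Lemma~\ref{WideBorsuk} with Theorem~\ref{Borsuk} gives the next result.

\begin{thm}\label{Wide}
For all integers $n\geq2$ and $k\geq1$, there is an integer $s$ such that if each of $G_1,\dots,G_k$ has an $s$-wide $n$-colouring, then $\chi(G_1\boxtimes\dots\boxtimes G_k)\leq n+2^k-2$.
\end{thm}

Simonyi and Tardos~\cite{ST06} showed that for all $n\geq3$ and $s\geq1$, some $n$-chromatic Schrijver graph and some $n$-chromatic generalised Mycielski graph have $s$-wide $n$-colourings (see also \cite[Section~4]{ST11}, where both families are defined). So Theorems~\ref{Main} and~\ref{Wide} imply that both families contain extremal examples.

\begin{cor}\label{Explicit}
For all integers $n\geq3$ and $k\geq1$, there is a Schrijver graph $G$ with $\chi(G)=n$ and $\chi(G^{\boxtimes k})=n+2^k-2$. The same holds for generalised Mycielski graphs.
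\end{cor}

\subsection{Source Coding}

In zero-error source coding with side information, a sender knows a value $x$ and a receiver knows a related value $y$. The sender transmits one fixed-length message, from which the receiver must recover $x$. The \emph{characteristic graph} $G$ of the source has the possible values of $x$ as its vertices, two being adjacent if they can occur with the same $y$. Every graph is the characteristic graph of some source. Witsenhausen~\cite{Wits} showed that the number of bits needed for $k$ independent instances is
$$\sigma_k(G):=\big\lceil\log_2\chi(G^{\boxtimes k})\big\rceil.$$
Alon and Orlitsky~\cite{AO} showed that many instances can cost roughly one bit each although one instance is arbitrarily expensive, and that a second instance can add only logarithmically many bits. Theorem~\ref{Main} gives the exact extent of such savings in terms of $\sigma_1(G)$ and $k$.

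\begin{cor}\label{Coding}
For all integers $b\geq2$ and $k\geq1$, the minimum of $\sigma_k(G)$, taken over all graphs $G$ with $\sigma_1(G)=b$, equals $\max\{b,k+1\}$.
\end{cor}

\begin{proof}
We have $\sigma_1(G)=b$ if and only if $2^{b-1}+1\leq\chi(G)\leq2^b$. By Theorem~\ref{Main}, the minimum of $\chi(G^{\boxtimes k})$ over such graphs is $2^{b-1}+2^k-1$. With $t:=\max\{b-1,k\}$, this number lies strictly between $2^t$ and $2^{t+1}$.
\end{proof}

We finish with two questions. Our proof uses compactness, and we have not estimated the size of the graphs that it produces. How many vertices must an $n$-chromatic graph $G$ with $\chi(G\boxtimes G)=n+2$ have? Also, for $n$-chromatic graphs $G$ and $H$, the extreme values of $\chi(G\boxtimes H)$ are now known to be $n+2$ and $n^2$. Does every integer between them occur?

\end{document}
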